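\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}
\title{Nodes of the dimer-atom scattering function for two identical fermions and a third particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the s-wave dimer-atom scattering function of two identical fermions and a third particle changes sign as a function of the outgoing momentum. Numerical work placed the onset near the mass ratio $6.5$, but could not exclude nodes at lower ratios. We prove that the critical mass ratio is exactly $3+2\sqrt3=6.4641\ldots$. Up to and including this value, the scattering function is positive and the $T$-matrix is strictly decreasing, because the integral equation can be rewritten as the stationarity condition of a Markov chain. Above it, the number of nodes is odd. The first node enters from infinite momentum according to a power law whose exponent we find exactly. At large mass ratios, the number of nodes grows as the square root of the mass ratio, up to a logarithmic factor.
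\end{abstract}
\maketitle

\section{Introduction}

In 1956, Skorniakov and Ter-Martirosian (STM) reduced the scattering of a particle by a shallow bound state to a one-dimensional integral equation~\cite{stm}. For two identical fermions A and a third particle B of the same mass, it gives the dimer-atom scattering length $a_{DA}\approx1.18a_{AB}$, where $a_{AB}>0$ is the two-body scattering length. The dependence on the mass ratio $\mu=m_A/m_B$ was obtained in real space by Petrov~\cite{petrov} and diagrammatically by Iskin and S\'a de Melo~\cite{ism}.

Iskin~\cite{iskin} then computed the full scattering function $a(p)$, which reduces to $a_{DA}$ at zero outgoing momentum $p$. He found that it changes sign for $\mu\gtrsim6.5$, and does so repeatedly at larger $\mu$. Numerical precision left open whether there are nodes at smaller $\mu$, and how many there are at large $\mu$. He suggested a connection with the Efimov effect, which sets in at $\mu\approx13.6$ in the p-wave channel~\cite{efimov,km}.

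The closest later work is by Alzetto, Combescot and Leyronas~\cite{acl1}. They found the sum rule $\int_0^\infty a\,dp=\pi/2$, solved the limit $\mu\to0$, and gave an approximate analytical solution for $\mu\gg1$. They also recalled that the s-wave channel has no Efimov states. In Ref.~\cite{acl2} they found zeros of a different quantity, the on-shell amplitude as a function of energy, where the scale $\sqrt\mu$ also appears. The possible exponents of the large-momentum tail have long been known~\cite{danilov,efimov,griess}. We are not aware of an earlier exact value for the threshold, a proof that nodes are absent below it, or a count of the nodes above it.

Here we prove that the threshold is $3+2\sqrt3$, and we find the growth exponent of the number of nodes. We use two established tools: the hyperbolic substitution that turns the STM kernel into a convolution (see, e.g., Ref.~\cite{gme}), and a three-term recurrence of the kind introduced by Gasaneo, Ovchinnikov and Macek~\cite{gom}. The new step is to use the sum rule to eliminate the Born term, which turns the repulsive exchange kernel into a positive one.

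After transforming the equation in Sec.~\ref{sec:eq}, we find the sign of the tail in Sec.~\ref{sec:tail} and prove positivity in Sec.~\ref{sec:pos}. We follow the first node in Sec.~\ref{sec:first}, count the nodes in Sec.~\ref{sec:count}, and discuss atomic mixtures in Sec.~\ref{sec:mix}. Section~\ref{sec:conc} summarizes the results.

\section{Three-body problem}

We set $\hbar=a_{AB}=1$ and define the angles
\[
\sin\phi=\frac{\mu}{1+\mu},\qquad 0<\phi<\frac\pi2,\qquad \gamma=\frac\pi2-\phi .
\]
At zero collision energy, the s-wave STM equation [Eq.~(6) of Ref.~\cite{iskin}] reads
\begin{equation}\label{stm}
\frac{a(p)\cos^2\phi}{1+\sqrt{1+p^2\cos^2\phi}}=\frac1{1+p^2}-\frac1{2\pi p\sin\phi}\int_0^\infty\frac{dq}{q}\,a(q)\ln\frac{1+p^2+q^2+2pq\sin\phi}{1+p^2+q^2-2pq\sin\phi}.
\end{equation}
The half-off-shell $T$-matrix $T(p)$ is a positive constant times the left-hand side. By a node we mean a sign change on $0<p<\infty$. Let $\sigma_1<\sigma_2<\cdots$ be the real zeros larger than $2$ of
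\begin{equation}\label{D}
D(s)=s\cos\frac{\pi s}2+\frac{2\sin s\phi}{\sin2\phi}.
\end{equation}
The angle $\phi=\pi/3$ corresponds to $\mu_c=3+2\sqrt3$.

\medskip\noindent\textbf{Theorem.} \emph{For every $\mu>0$, Eq.~\eqref{stm} has exactly one bounded solution. It has $a(0)>0$ and a finite number $N$ of nodes.}
\begin{enumerate}
\item[(i)] \emph{If $\mu\le\mu_c$, then $a(p)>0$ for all $p\ge0$, and $T(p)$ is strictly decreasing.}
\item[(ii)] \emph{If $\mu\ne\mu_c$, then $p^{\sigma_1}a(p)$ tends, as $p\to\infty$, to a nonzero limit with the sign of $\mu_c-\mu$. In particular, $N$ is odd for every $\mu>\mu_c$.}
\item[(iii)] \emph{If $\mu-\mu_c$ is positive and small enough, then $N=1$. The position $p_0$ of the node satisfies}
\[
p_0\sim B\,(\mu-\mu_c)^{-1/(\sigma_*-3)}\qquad(\mu\downarrow\mu_c),
\]
\emph{where $B>0$ and $\sigma_*\approx4.68$ is the root in $(4,5)$ of $s\cos(\pi s/2)+(4/\sqrt3)\sin(\pi s/3)=0$.}
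\item[(iv)] \emph{There is a constant $C$ such that, for all sufficiently large $\mu$,}
\[
0.09\sqrt\mu\le N\le C\sqrt\mu\,\ln^3\mu .
\]
\end{enumerate}

\subsection{Dimer-atom integral equation}\label{sec:eq}

Put $p\cos\phi=\sinh x$ and $q\cos\phi=\sinh y$. We regard $a$ as an even function of $x$ and define $\psi(x)=a\tanh(x/2)$, so that $T\propto\psi/\sinh x$. The identity
\[
(1+p^2+q^2\pm2pq\sin\phi)\cos^2\phi=[\cosh(x-y)\pm\sin\phi][\cosh(x+y)\mp\sin\phi]
\]
turns Eq.~\eqref{stm}, multiplied by $p/\cos\phi$, into
\begin{equation}\label{conv}
\psi=-K*F,\qquad K(x)=\frac1{\pi\sin2\phi}\ln\frac{\cosh x+\sin\phi}{\cosh x-\sin\phi},\qquad F=\mathrm{p.v.}(a\coth x)+\pi\cos\phi\;\delta' .
\end{equation}
The $\delta'$ term reproduces the Born term. For bounded $a$, the distribution $F$ is tempered and $\psi=F-F\sech x$.

With $\hat f(k)=\int e^{-ikx}f\,dx$, we write the transforms of $F$, $F\sech x$ and $\psi$ as $i\pi w$, $i\pi g$ and $-i\pi\Psi$. These three functions are odd, and
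\begin{equation}\label{gdef}
g(k)=k\cos\phi-\frac2\pi\int_0^\infty a\,\frac{\sin kx}{\sinh x}\,dx,\qquad \psi(x)=\int_0^\infty\Psi(k)\sin kx\,dk .
\end{equation}
The kernel has the standard transform
\begin{equation}\label{Khat}
\hat K(k)=\frac{2\sinh k\phi}{k\sin2\phi\,\cosh(\pi k/2)}=\frac2{\sin2\gamma}\,\frac{e^{-\gamma k}}k\,\frac{1-e^{-2\phi k}}{1+e^{-\pi k}} .
\end{equation}
It is positive, and it decreases for $k>0$ because $\coth u-1/u<\tanh u$. Multiplication by $\sech x$ becomes convolution with $P(k)=\frac12\sech(\pi k/2)$, so Eq.~\eqref{conv} gives
\begin{equation}\label{walk}
g=(1+\hat K)w=P*w,\qquad \Psi=\hat Kw=Rg,\qquad R=\frac{\hat K}{1+\hat K}.
\end{equation}
On odd functions, convolution with $P$ acts on the half-line through the positive kernel
\begin{equation}\label{Pm}
P_-(k,k')=\frac{\sinh(\pi k/2)\sinh(\pi k'/2)}{\cosh[\pi(k-k')/2]\cosh[\pi(k+k')/2]} .
\end{equation}

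This gives a maximum principle. Since $P*k=k$, the value of $(1+\hat K)w/k$ at any point is a weighted average of the continuous function $w/k$. As $\hat K>0$, the function $w/k$ cannot attain a positive global maximum or a negative global minimum at finite $k$. The integral in Eq.~\eqref{gdef} is $O(\ln k)$, so $w/k\to\cos\phi$ at infinity. Using $P_->0$, we conclude that
\begin{equation}\label{wpos}
0<w(k)<g(k)\le k\cos\phi,\qquad \Psi(k)>0\qquad(k>0).
\end{equation}
For the difference of two bounded solutions we have $w/k\to0$, and hence $w=0$. This proves uniqueness.

For existence, let $\check R$ be the inverse transform of $R$, an even Schwartz function. Equation~\eqref{conv} is equivalent to $\psi=-\check R*(F\sech x)$, that is,
\[
a(x)=-\coth\frac x2\left[\pi\cos\phi\,\check R'(x)+\int_0^\infty\frac{\check R(x-y)-\check R(x+y)}{\sinh y}\,a(y)\,dy\right].
\]
The full kernel, including $\coth(x/2)$, is a continuous function of $x\ge0$ with values in $L^1(dy)$, and it tends to zero as $x\to\infty$. It therefore defines a compact operator on bounded continuous functions, and the Fredholm alternative gives a solution. The operator is norm continuous in $\phi$, so $a$ depends continuously on $\phi$ in the supremum norm. Finally, $\Psi$ is positive and decays exponentially. Thus $\psi$ is real analytic and $a(0)=2\int_0^\infty k\Psi\,dk>0$.

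\subsection{Large-momentum behavior}\label{sec:tail}

\emph{Zeros of $D$.} We have $D(2)=0$ and $D'(2)=2\phi\cot2\phi-1<0$. For $n\ge2$, the inequality $|\sin2n\phi|<n\sin2\phi$ shows that $D(2n)$ has the sign $(-1)^n$. So there is a zero in every interval $(2j,2j+2)$ with $j\ge1$. On the boundary of a large square $|\re s|,|\im s|\le2n$, the first term of Eq.~\eqref{D} dominates the second. By Rouch\'e's theorem, the square contains exactly $2n+1$ zeros, and we have already found that many. Hence all zeros are real and simple. They are $0$, $\pm2$ and $\pm\sigma_j$, with
\begin{equation}\label{sig}
2j<\sigma_j<2j+2 .
\end{equation}
The function $D$ is positive on $(0,2)$, negative on $(2,\sigma_1)$ and positive on $(\sigma_1,\sigma_2)$. Since $D(3)=2\sin3\phi/\sin2\phi$, the difference $\sigma_1-3$ has the sign of $\mu-\mu_c$. At $\mu=\mu_c$ we have $\sigma_1=3$ and $D(5)=-2$, so that $\sigma_2=\sigma_*\in(4,5)$.

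\emph{Decay of $a$.} Put $G(s)=-ig(is)$, $W(s)=-iw(is)$ and $r(s)=R(is)$. Then
\begin{equation}\label{G}
G(s)=s\cos\phi-\frac2\pi\int_0^\infty a\,\frac{\sinh sx}{\sinh x}\,dx,\qquad W=(1-r)G,\qquad 1-r(s)=\frac{s\cos(\pi s/2)}{D(s)},
\end{equation}
and
\begin{equation}\label{inv}
\psi(x)=\frac1{2i}\int_{-i\infty}^{i\infty}r(s)G(s)e^{-sx}\,ds .
\end{equation}
If $a=O(e^{-\sigma x})$, then $G$ is analytic for $|\re s|<\sigma+1$ and is $O(1+|s|)$ on closed substrips. The factor $r$ decays exponentially in the vertical direction. Shifting the contour therefore improves the decay rate of $a$ by any amount less than one, as long as no pole is met. Starting from $\sigma=0$, we reach every $\sigma<2$.

For $|\re s|<2$ we then have $W(s)=s\cos\phi-\frac2\pi\int_0^\infty a\coth x\,\sinh sx\,dx$. Comparison with Eq.~\eqref{G} gives
\begin{equation}\label{rec}
G(s+1)+G(s-1)=2[1-r(s)]G(s),
\end{equation}
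which continues $G$ meromorphically to the whole plane. Since $r(1)=1$ and $G(0)=0$, we obtain $G(2)=0$, or
\begin{equation}\label{sum}
\frac2\pi\int_0^\infty a\cosh x\,dx=\cos\phi .
\end{equation}
This is the sum rule of Ref.~\cite{acl1}. It cancels the pole of $r$ at $s=2$, so the contour can be shifted further.

The next pole of $r$ is $\sigma_j$ with $j=1$, except at $\mu=\mu_c$. There $r$ is regular at $\sigma_1=3$, and $j=2$. In either case $G$ is analytic for $|\re s|<\sigma_j+1$. Crossing the pole gives, for some $\epsilon>0$,
\begin{equation}\label{tail}
\psi(x)=c_je^{-\sigma_jx}+O(e^{-(\sigma_j+\epsilon)x}),\qquad c_j=\frac{\pi\sigma_j\cos(\pi\sigma_j/2)}{D'(\sigma_j)}\,G(\sigma_j).
\end{equation}

\emph{Sign of the tail.} Continuing $g=P*w$ to imaginary argument, we find
\begin{equation}\label{Gpos}
G(s)=\sin\frac{\pi s}2\int_0^\infty\frac{w(k)\sinh(\pi k/2)}{\sinh^2(\pi k/2)+\cos^2(\pi s/2)}\,dk>0\qquad(0<s\le1),
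\end{equation}
where $s=1$ is reached by monotone convergence. Now use Eq.~\eqref{rec} in the form $G(s)=2[1-r(s-1)]G(s-1)-G(s-2)$. The factor $1-r$ is positive on $(0,1)$ and negative on $(1,2)$. If $\mu\ge\mu_c$, it is also positive on $(2,3)$. Since $G$ is odd, we obtain in turn
\begin{equation}\label{signs}
\begin{aligned}
G(s)&\ge G(2-s)>0&&(1<s<2),\\
G(s)&\le-G(s-2)<0&&(2<s\le3),\\
G(s)&\le-G(s-2)<0&&(3<s<4,\ \mu\ge\mu_c).
\end{aligned}
\end{equation}
Thus $G(\sigma_1)<0$ for every mass ratio. As $D'(\sigma_1)>0$, the coefficient $c_1$ has the sign of $3-\sigma_1$, which is the sign of $\mu_c-\mu$. For $\mu\ne\mu_c$, analyticity and the nonzero tail make $N$ finite, and $a(0)>0$ fixes its parity. This proves (ii).

\subsection{Scattering function up to the critical mass ratio}\label{sec:pos}

A positive tail does not exclude nodes at finite momenta, so (i) needs a global argument. Let $\phi\le\pi/3$. We insert the sum rule~\eqref{sum} for $\cos\phi$ in Eq.~\eqref{gdef} and use
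\begin{equation}\label{ident}
\frac k2\sinh2y-\sin ky=\frac{k^2+4}2\int_0^y\sinh[2(y-x)]\sin kx\,dx .
\end{equation}
The result is
\begin{equation}\label{V}
g(k)=(k^2+4)\,\frac2\pi\int_0^\infty V_a(x)\sin kx\,dx,\qquad V_b(x)=\frac12\int_x^\infty\frac{\sinh[2(y-x)]}{\sinh y}\,b(y)\,dy .
\end{equation}
Here $V_b$ is defined whenever $\int_0^\infty|b|\cosh y\,dy<\infty$, and then $V_b=O(e^{-2x})$. The solution $a$ meets this condition by Eq.~\eqref{tail}.

The factor $k^2+4$ removes the first pole of $R$. Hadamard's factorization of $D(s)/s$ and $\sin(s\phi)/s$ gives
\begin{equation}\label{prod}
(k^2+4)R(k)=4R(0)\chi(k),\qquad \chi(k)=\prod_{j\ge1}\frac{1+k^2/z_j^2}{1+k^2/\sigma_j^2},\qquad z_j=\frac{j\pi}\phi .
\end{equation}
The condition $\phi\le\pi/3$ puts each pole no farther out than the corresponding zero:
\[
\sigma_1\le3\le z_1,\qquad \sigma_j<2j+2\le3j\le z_j\quad(j\ge2).
\]
Therefore $\theta_j=\sigma_j^2/z_j^2\le1$. The $j$th factor of $\chi$ equals $\theta_j+(1-\theta_j)/(1+k^2/\sigma_j^2)$. This is the three-dimensional Fourier transform of the probability measure
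\[
\nu_j=\theta_j\,\delta(\mathbf x)+(1-\theta_j)\,\frac{\sigma_j^2e^{-\sigma_j|\mathbf x|}}{4\pi|\mathbf x|}.
\]
(Products of this type are familiar from the theory of L\'evy processes~\cite{kuz}.) By L\'evy's continuity theorem, $\nu_1*\cdots*\nu_n$ converges weakly to a rotation-invariant probability measure $\nu$ with transform $\chi$. Since $\theta_2<1$, the measure $\nu$ dominates an everywhere positive density. For a unit vector $\mathbf n$, the averages of $e^{2\mathbf n\cdot\mathbf x}$ over the partial convolutions are bounded, because $\sigma_1>2$ and the product converges at $k=2i$. Uniform integrability then gives $\int e^{\mathbf n\cdot\mathbf x}d\nu=\chi(i)$.

For a function $f$ on the half-line, write $f^\flat(\mathbf x)=f(|\mathbf x|)/|\mathbf x|$. Its three-dimensional transform is $(4\pi/k)\int_0^\infty f\sin kx\,dx$. By Eqs.~\eqref{V} and~\eqref{prod}, the equation $\Psi=Rg$ becomes
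\begin{equation}\label{markov}
a\tanh(x/2)=\mathcal Ma,\qquad (\mathcal Mb)^\flat=4R(0)\;\nu*V_b^\flat .
\end{equation}
This equation is homogeneous, and $\mathcal M$ has two properties.

First, if $b\ge0$ is not zero almost everywhere, then $\mathcal Mb>0$ on $(0,\infty)$.

Second, $\mathcal M$ obeys a conservation law. Integrate its definition against $e^{\mathbf n\cdot\mathbf x}$, and use $4R(0)\chi(i)=3r(1)=3$ and Eq.~\eqref{ident} at $k=i$. This gives
\begin{equation}\label{cons}
\int_0^\infty(\mathcal Mb)\sinh x\,dx=3\int_0^\infty V_b\sinh x\,dx=\int_0^\infty(\cosh y-1)\,b(y)\,dy .
\end{equation}
Since $\sinh x\tanh(x/2)=\cosh x-1$, Eq.~\eqref{markov} says that $(\cosh x-1)a$ is a stationary density, possibly signed, of a Markov chain.

The usual Perron--Frobenius argument now applies. Split $a=a_+-a_-$ into positive and negative parts. Equations~\eqref{cons} and~\eqref{markov} give
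\[
\int_0^\infty(\mathcal Ma_++\mathcal Ma_-)\sinh x\,dx=\int_0^\infty(\cosh x-1)|a|\,dx=\int_0^\infty|\mathcal Ma_+-\mathcal Ma_-|\sinh x\,dx .
\]
Hence $\min(\mathcal Ma_+,\mathcal Ma_-)=0$ almost everywhere. By the first property, one of $a_\pm$ vanishes identically, and $a(0)>0$ shows that it is $a_-$. Equation~\eqref{markov} then gives $a>0$ everywhere.

It follows that $V_a$ is positive and decreasing, so $V_a^\flat$ is radially decreasing. A convolution of nonnegative, radially nonincreasing functions is radially nonincreasing. Indeed, such functions are superpositions of indicator functions of balls, and the overlap of two balls shrinks as their centers separate. Each $\nu_j$ therefore preserves this property, and so does the limit $\nu$, because the convolutions with $V_a^\flat$ converge in $L^1$. Thus $\psi/x$ is positive and nonincreasing, and $T\propto(\psi/x)(x/\sinh x)$ is strictly decreasing. This proves (i).

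\subsection{Emergence of the first node}\label{sec:first}

At $\mu=\mu_c$, the sum rule gives
\[
G(\sigma_*)=\frac2\pi\int_0^\infty\frac{a}{\sinh y}\left(\frac{\sigma_*}2\sinh2y-\sinh\sigma_*y\right)dy<0,
\]
because $a>0$ and $\sinh(sy)/s$ increases with $s$. Since $\cos(\pi\sigma_*/2)>0$ and $D'(\sigma_*)<0$, we have $c_2>0$ at the critical mass ratio.

Fix $\tau\in(\sigma_*,5)$ and let $\phi$ be close to $\pi/3$. The contour shifts of Sec.~\ref{sec:tail} give $a=O(e^{-5x/2})$ uniformly in $\phi$. Hence $G$ is jointly continuous in $(s,\phi)$ for $|\re s|<7/2$. Two steps of Eq.~\eqref{rec} extend this continuity to a neighborhood of $\sigma_*$, and give a uniform bound $G=O(|s|)$ on the line $\re s=\tau$.

In the strip $0\le\re s\le\tau$, the only possible pole of $G$ is at $\sigma_1+1$. By Eq.~\eqref{rec}, its residue is $2c_1/\pi$. Moving the contour in Eq.~\eqref{inv} to $\re s=\tau$, we obtain
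\[
\psi(x)=c_1e^{-\sigma_1x}\left[1-2r(\sigma_1+1)e^{-x}\right]+c_2e^{-\sigma_2x}+O(e^{-\tau x}).
\]
The error bound is uniform in $\phi$ and also holds for the derivative.

At $\phi=\pi/3$ we have $\partial_\phi D(3)<0<D'(3)$, so $d\sigma_1/d\mu>0$. Together with $G(3)<0$, Eq.~\eqref{tail} shows that $c_1/(\mu-\mu_c)$ has a finite negative limit. For $\mu$ slightly above $\mu_c$ we can therefore write
\[
e^{\sigma_2x}\psi(x)=c_2+\epsilon_1(x)-|c_1|e^{(\sigma_2-\sigma_1)x}[1+\epsilon_2(x)],
\]
where $\epsilon_1$, $\epsilon_2$ and their derivatives tend to zero uniformly as $x\to\infty$. For a large fixed $X$, this function has negative slope at every zero in $x\ge X$, so it has at most one such zero. On $[0,X]$, the function $a$ stays positive by (i) and continuity in $\phi$. By (ii), there is then exactly one node $x_0$.

As $\mu\downarrow\mu_c$, we have $x_0\to\infty$ and $e^{(\sigma_2-\sigma_1)x_0}\sim c_2/|c_1|$. Since $\sigma_2-\sigma_1=\sigma_*-3+O(\mu-\mu_c)$ and $p_0\sim e^{x_0}$, statement (iii) follows. The exponent is $1/(\sigma_*-3)\approx0.60$.

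\subsection{Number of nodes at large mass ratios}\label{sec:count}

Here $\gamma\sim\sqrt{2/\mu}$ is small. We write $L=\ln(1/\gamma)$, and $c$, $C$ denote positive constants independent of $\gamma$.

\subsubsection{Lower bound}

The guiding principle is that a function with little low-frequency content must oscillate (compare Ref.~\cite{en}). Define
\[
J(\zeta)=\frac2\pi\int_0^\infty\frac{x\psi(x)}{x^2+\zeta}\,dx=\int_0^\infty e^{-k\sqrt\zeta}\,\Psi(k)\,dk\qquad(\re\zeta>0).
\]
Let $x_1,\dots,x_N$ be the nodes, and put
\[
\rho(t)=\prod_{j=1}^N\frac{x_j^2-t}{x_j^2+\frac1{16}}\cdot\frac{15/16}{t+1},\qquad h(t)=\frac{1-\rho(t)}{t+\frac1{16}}+\frac{16\rho(t)}{t+1}.
\]
We have $\rho(x^2)\psi(x)\ge0$, and $1/(t+\frac1{16})\le16/(t+1)$ for $t\ge0$. Hence
\[
J(1/16)\le\frac2\pi\int_0^\infty x\psi(x)h(x^2)\,dx .
\]
Since $\rho(-1/16)=1$, the rational function $h$ has its only pole at $t=-1$, and it vanishes at infinity. By Cauchy's formula, the right-hand side equals $\frac1{2\pi i}\oint h(-\zeta)J(\zeta)\,d\zeta$, taken over the circle $|\zeta-1|=7/16$ with a suitable orientation. On this circle, $|\rho(-\zeta)|\le(23\cdot15/7)^N\le50^N$ and $\re\sqrt\zeta\ge3/4$. As $\Psi>0$, we get
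\begin{equation}\label{doub}
J(1/16)\le C\,50^NJ(9/16).
\end{equation}

We now show that the ratio of these two values of $J$ is exponentially large. Let $\mathcal A$ be the maximum of $w(k)/\cosh(3k/4)$ over $k>0$, attained at $k_*$. Convolution with $P$ multiplies $\cosh(3k/4)$ by $\sec(3/4)$. Equation~\eqref{walk} at $k_*$ therefore gives $\hat K(k_*)\le\sec(3/4)-1<0.367$. On the other hand, $\hat K$ is decreasing and $\hat K(1/\gamma)\to1/e>0.367$. So $k_*>1/\gamma$ for small $\gamma$.

By Eq.~\eqref{Khat}, $\hat K\le Ce^{-\gamma k}/\gamma$ for $k\ge0$, and $R\ge ce^{-\gamma k}/k$ for $k\ge1$. By Eq.~\eqref{Pm}, $\partial_k\ln P_-\ge-\pi$. Thus $g\ge e^{-\pi}g(k_*)\ge c\mathcal Ae^{3k_*/4}$ on $[k_*,k_*+1]$. It follows that
\[
J(9/16)\le\mathcal A\int_0^\infty\hat K\,dk\le\frac{C\mathcal A}{\gamma^2},\qquad J(1/16)\ge c\mathcal A\,\frac{e^{(1/2-\gamma)k_*}}{k_*}\ge c\mathcal A\gamma\,e^{1/(2\gamma)} .
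\]
Equation~\eqref{doub} now gives $N\ln50\ge1/(2\gamma)-3L-C$. Since $1/(2\sqrt2\ln50)>0.09$, this proves the lower bound in (iv).

\subsubsection{Upper bound}

We first bound $R$ and $g$ in the complex plane. We then confine the nodes to $x\le CL$ and count them with Jensen's formula.

\emph{Bounds on $R$.} Put $\kappa=\gamma k$. For $\re k\ge k_0$, Eq.~\eqref{Khat} gives $\hat K=(1+\epsilon)e^{-\kappa}/\kappa$, where $\epsilon$ is uniformly small if $k_0$ is large and $\gamma$ is small. The function $\kappa+e^{-\kappa}$ has no zero in $\re\kappa\ge0$: a zero would have $|\kappa|\le1$, where the real part is positive. So $|\kappa+e^{-\kappa}|\ge c(|\kappa|+|e^{-\kappa}|)$ in this half-plane. We can therefore fix $k_0$ such that $|1-R|\le C$ for $|\re k|\ge k_0$.

Moreover, $\gamma D(s)\to\sin(\pi s/2)$ locally uniformly. Hence $\sigma_1\to4$ and $\sigma_2\to6$, and $r$ is uniformly bounded on compact sets that avoid the nonzero even integers.

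\emph{Bounds on $g$.} Let $I=\int_0^\infty w\sinh(\pi k/2)\sech^2(\pi k/2)\,dk$. We claim that, in the strip $|\im k|\le1$,
\begin{equation}\label{strip}
|g(k)|\le C(1+|k|),\qquad\text{and}\qquad |g(k)|\le CI\ \text{ if }|\re k|\le k_0 .
\end{equation}
For $|\im k|\le3/4$, both bounds follow from $g=P*w$ and Eqs.~\eqref{Pm} and~\eqref{wpos}, and the second holds up to $|\re k|=k_0+1$. For $3/4\le\im k\le1$, lift the part $|k'-\re k|\le1$ of the contour in $\int P(k-k')w(k')\,dk'$ to the height $1/2$. The contour then stays away from the poles of $P$, and on the lifted part $|w|=|1-R||g|$ is controlled by the first case. The lower half of the strip follows by conjugation.

\emph{The last node.} Move the contour in Eq.~\eqref{inv} to $\re s=9/2$. Only the pole at $\sigma_1$ is crossed. For $|\im s|\ge k_0$ and $\re s\ge1$, Eqs.~\eqref{rec} and~\eqref{strip} give $|G(s)|\le C^{\re s}(1+|s|)$. So for $x\ge C$ we can bend the two ends of the contour onto the horizontal rays $\im s=\pm k_0$. On the resulting contour, the same equations give $|rG|\le IC^{\re s}$, because the recurrence uses $r$ only where it is uniformly bounded. Therefore
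\[
|\psi(x)-c_1e^{-\sigma_1x}|\le CIe^{-9x/2}\qquad(x\ge C).
\]
Next, $D(4)=8\sin^2\gamma$ and $|D'|\le C/\gamma$ on $[2,4]$, so $4-\sigma_1\ge c\gamma^3$. Equations~\eqref{signs} and~\eqref{Gpos} yield
\[
|G(\sigma_1)|\ge G(\sigma_1-2)\ge G(4-\sigma_1)\ge c\gamma^3I .
\]
Hence $|c_1|\ge c\gamma^4I$, and there is no node beyond $X=CL$.

\emph{Continuation of $\psi$.} Let $k_1=12L/\gamma$. For $\re k\ge k_1$ we have $|R|\le C\gamma^{12}e^{-\gamma(\re k-k_1)}$. Equation~\eqref{rec} can be written as
\[
g(k+i)-2g(k)+g(k-i)=-2R(k)g(k).
\]
In this region, the quantity $|g(k)|+\gamma^{-5}|g(k+i)-g(k)|$ thus grows by a factor of at most $1+C\gamma^5$ under $k\to k+i$. With Eq.~\eqref{strip} and conjugation, this gives $|g(k)|\le C\gamma^{-5}|k|e^{\gamma^4|\im k|}$.

Write $\psi$ in terms of the two integrals $\int_0^\infty e^{\pm ikx}\Psi\,dk$, and turn their paths at $k_1$ toward $k_1\pm i\infty$. This continues $\psi$ analytically to $\re x>\gamma^4$, with
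\begin{equation}\label{type}
|\psi(x)|\le\gamma^{-C}e^{k_1|\im x|}\qquad(\re x\ge2\gamma^4).
\end{equation}

\emph{A lower bound near the origin.} At $p=0$, Eq.~\eqref{stm} reads
\[
1=\frac{\cos^2\phi}2\,a(0)+\frac2\pi\int_0^\infty\frac{a(q)}{1+q^2}\,dq .
\]
Since $\Psi>0$, we have $|\psi(x)|\le xa(0)/2$, and so $|a(q)|\le a(0)[1+\frac12\ln(1+2q)]$. Hence $a(0)=2\int_0^\infty k\Psi\,dk\ge c$. The part of this integral with $k>k_1$ tends to zero with $\gamma$. Equation~\eqref{gdef} then gives $\psi(x)\ge cx$ for $0<x\le1/k_1$.

\emph{Counting.} Consider $f(z)=\psi(z+2\gamma^4)$ on the half-disk $\re z>0$, $|z|<2X$, and the point $z_0=1/k_1-2\gamma^4$. Each node of $\psi$ gives a zero of $f$ in $(z_0,X]$. At a point $z$ of this interval, the Green function of the half-disk with pole $z_0$ is
\[
2\operatorname{artanh}\frac{z_0}z-2\operatorname{artanh}\frac{zz_0}{4X^2}\ge\frac{z_0}X .
\]
The harmonic function $U(z)=\frac2\pi\re[z\ln(2X/z)]+\re z$ is at least $|\im z|$ on the boundary. The Poisson--Jensen formula and Eq.~\eqref{type} now give
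\[
N\,\frac{z_0}X\le CL+k_1U(z_0)-\ln f(z_0)\le CL .
\]
Thus $N\le CLXk_1\le CL^3/\gamma$, which completes the proof of the theorem.

\subsection{Ultracold mixtures}\label{sec:mix}

Equation~\eqref{stm} does not depend on the statistics of particle B, so the theorem applies to both Fermi-Fermi and Bose-Fermi mixtures. Of the mixtures tabulated in Ref.~\cite{iskin}, exactly the nine in Table~\ref{tab} have nodes. All the others have a positive, strictly decreasing $T$-matrix. The closest of these to the threshold is $^7$Li-$^{40}$K, with $\mu\approx5.70$.

\begin{table}[htb]
\begin{tabular}{|c|l|}
\hline
B & Fermion A (mass ratio $\mu$)\\
\hline
$^6$Li & $^{40}$K (6.64), $^{87}$Sr (14.45), $^{171}$Yb (28.42), $^{173}$Yb (28.75)\\
$^7$Li & $^{87}$Sr (12.39), $^{171}$Yb (24.36), $^{173}$Yb (24.65)\\
$^{23}$Na & $^{171}$Yb (7.44), $^{173}$Yb (7.52)\\
\hline
\end{tabular}
\caption{\label{tab}Mixtures from Ref.~\cite{iskin} with $\mu>3+2\sqrt3$. Each has an odd number of nodes and a negative large-momentum tail.}
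\end{table}

The $^6$Li-$^{40}$K mixture lies less than $3\%$ above $\mu_c$. In view of (iii), this accounts for the unusually large momentum, $pa_{AB}\approx14.7$, at which Ref.~\cite{iskin} located its node. That work resolved two nodes at $\mu=30$ and could not decide whether there are more. By (ii), there must be a third.

For $\mu>13.6$, the zero-range model needs a three-body parameter in the p-wave channel. The s-wave equation, however, remains uniquely solvable, and its solution varies continuously through this mass ratio.

\section{Conclusions}\label{sec:conc}

We have shown that the s-wave dimer-atom scattering function is free of nodes if and only if $m_A/m_B\le3+2\sqrt3$. In this range the $T$-matrix also decreases monotonically. The threshold is the point where the real exponent $\sigma_1$ passes through $3$, so the onset of nodes does not require a fall to the center or any Efimov state. Above the threshold, the first node enters from infinite momentum with the exponent $1/(\sigma_*-3)$. The number of nodes is then always odd, and it grows as $(m_A/m_B)^{1/2+o(1)}$.

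We have not determined the mass ratios at which further pairs of nodes appear. Whether the logarithmic factor in the upper bound can be removed also remains open.

\end{document}
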